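\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{convention}{Convention}
\newtheorem*{example}{Example}
\newtheorem*{hist}{Historical note}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\Ts}{\mathcal T}
\newcommand{\Bd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Morse--Novikov numbers are computable and polyhedral]
{Morse--Novikov numbers of links are\\ computable and polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is an algorithm that computes the Morse--Novikov number of any
oriented link in $S^3$. Moreover, if $M$ is the exterior of a non-split
link, or a hyperbolic $3$--manifold of finite volume, then the
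Morse--Novikov number of a class in $H^1(M;\R)$ is constant on the cones
of a finite rational polyhedral decomposition. Both the cones and the
values can be computed.
\end{abstract}

\maketitle

\section{Introduction; statement of results}

Let $M$ be a compact connected oriented $3$--manifold whose boundary is a
(possibly empty) union of tori. Call $\xi\in H^1(M;\R)$ \emph{regular} if
it is non-zero and is non-zero on each boundary torus. The
\emph{Morse--Novikov number} $\MN(M,\xi)$ is the least number of zeros of
a closed Morse $1$--form in the class $\xi$ whose restriction to $\Bd M$
has no zeros. For integral $\xi$ these forms are the differentials of
Morse maps $M\to S^1$. If $M$ is the exterior of an oriented link
$L\subset S^3$ and $\xi$ is dual to a Seifert surface, one obtains the
invariant $\MN(L)$ of \cite{PRW}.

The classes with $\MN=0$ are the fibered classes. They can be recognized
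algorithmically (see \cite{Ma}), and by Thurston \cite{Th} they fill
finitely many rational polyhedral cones. Rudolph \cite{Ru} asked how
$\MN(L)$ can be calculated for an arbitrary link. Cooper and Tillmann
\cite[Question~15]{CT} asked whether the minimal number of critical
points is a polyhedral function of the cohomology class.

Most earlier work gives estimates. Lower bounds come from Novikov
homology \cite{PRW,GP}, and upper bounds from Murasugi sums, free genus,
and tunnel number \cite{Go1,Ru,HR,Pa}. Exact values have been found where
the bounds meet, for instance for prime knots with at most ten crossings
\cite{Go2} and for classes on small $2$--component links \cite{CEP}.
Baker \cite{Ba} proved that $\MN$ is additive over connected sum of knots
and is realized on an incompressible Seifert surface. Baker and
Manjarrez-Guti\'errez \cite{BM1} showed that the corresponding handle
number, as a function of the class, is bounded, constant on rays, and
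locally maximal. These results give no algorithm, even for hyperbolic
knots. A knot can have incompressible Seifert surfaces of arbitrarily
large genus \cite{Ly}, and those of least genus need not realize $\MN$
\cite{BM3}.

Here I answer Rudolph's question for all links, and the question of
Cooper and Tillmann for a large class of $3$--manifolds.

\begin{thm}\label{links}
There is an algorithm which, given a diagram of an oriented link
$L\subset S^3$, computes $\MN(L)$.
\end{thm}

\begin{thm}\label{fan}
Let $M$ be irreducible, with boundary a \textup{(}possibly empty\textup{)}
union of incompressible tori, and suppose that every incompressible torus
in $M$ separates. Then there are finitely many rational hyperplanes in
$H^1(M;\R)$ such that $\MN(M,\cdot)$ is constant on the regular classes
of each relatively open cone, of any dimension, that they determine. The
hyperplanes and the values can be computed from a triangulation of $M$.
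\end{thm}

Theorem~\ref{fan} applies to all hyperbolic manifolds of finite volume
and to the exteriors of all non-split links other than the unknot.

The idea is as follows. Cut $M$ along an incompressible level surface of
a minimal Morse map, put in normal form. The result consists of a part of
bounded size and an $I$--bundle. Components of the bundle that return to
the same side of the surface force critical points, so their topology is
bounded. Components that join opposite sides may have any genus, but once
the genus is large they do not affect the number of critical points.
Thus the infinitely many surfaces can be replaced by finitely many
branched surfaces.

Section~\ref{prelim} collects preliminary material. Section~\ref{bundles}
proves the two assertions just made about $I$--bundles.
Sections~\ref{surfaces} and \ref{onesurface} show how to count the
critical points needed for a single surface. Section~\ref{carriers}
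constructs the branched surfaces and proves the theorems.

\section{Preliminaries}\label{prelim}

All $3$--manifolds are compact, oriented and triangulated. Surfaces in
them are properly embedded, and two-sided unless otherwise stated. A
surface is \emph{incompressible} if it has no compressing disk and no
sphere component. Write $N|F$ for $N$ cut along $F$, $N-X$ for the
closure of $N\setminus X$, and $\beta(F)$ for the sum of the mod~$2$
Betti numbers of $F$. The classical algorithms for finding compressing
disks and JSJ tori, and for recognizing compression bodies, $I$--bundles
and Seifert fibrations, are used freely; see \cite{Ma}.

\begin{convention}
A number is \emph{bounded} if an upper bound for it can be computed from
the given data. A family of surfaces in $N$ is \emph{bounded} if one can
compute a finite list of surfaces such that each member of the family is
carried to an item of the list by a homeomorphism of $N$ that is the
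identity on $\Bd N$. The list may contain superfluous items.
\end{convention}

\begin{definitions}
A \emph{sutured manifold} is a $3$--manifold $W$ whose boundary is the
union of disjoint surfaces $R_-$, $R_+$ and of \emph{vertical} annuli,
each joining $\Bd R_-$ to $\Bd R_+$. Consider Morse functions
$W\to[0,1]$ that have $R_-$ and $R_+$ as their levels $0$ and $1$, have
no critical points on $\Bd W$, and are projections on the vertical
annuli. If $c_i$ is the number of critical points of index $i$, put
\[
j(W)=\min\,(c_1+c_2-c_0-c_3).
\]
Equivalently, $j(W)$ is the minimum of
$\frac12(\chi(R_-)+\chi(R_+))-\chi(S)$ over Heegaard surfaces $S$ of $W$;
it is the handle index of \cite{Ba}. Call $W$ \emph{essential} if it is
irreducible with no closed component, and $R_\pm$ are incompressible with
no disk component.
\end{definitions*}

The following facts are standard. Vertical boundary makes no difference
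to their proofs; see \cite{CG,Go1,Ba} for the sutured setting.

\smallskip
(A) \emph{Haken's lemma} \cite{CG,Sc}. Cutting $W$ along a disk with
boundary in $R_\pm$ lowers $j$ by $1$. Cutting along a sphere and capping
with two balls lowers $j$ by $2$.

\smallskip
(B) \emph{Thin position} \cite{CG,ST}. Suppose that a sequence of
\emph{levels} $R_-=F_0,S_1,F_1,\dots,S_m,F_m=R_+$ cuts $W$ into
compression bodies whose positive boundaries lie in the $S_i$. Then
\begin{equation}\label{levels}
2j(W)\le\sum_{i=1}^m\bigl(\chi(F_{i-1})+\chi(F_i)-2\chi(S_i)\bigr).\tag{$*$}
\end{equation}
If $W$ is essential, there is a \emph{thin} sequence: equality holds, the
$F_i$ are incompressible, and each region between $F_{i-1}$ and $F_i$
consists of trivially split products and one component in which $S_i$ is
strongly irreducible. (This means that $S_i$ compresses to both sides,
and any two compressing disks on opposite sides meet.) For such a
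sequence $m\le j(W)$. In particular $j(W)\ge0$, with equality only for
products.

\smallskip
(C) \emph{Good position}. Let $W$ be essential. Let $A$ be a disjoint
union of incompressible annuli with boundary in $R_\pm$ and of
\emph{product disks}, that is, disks meeting the vertical boundary in two
spanning arcs. Then a thin sequence can be isotoped so that no circle in
which a level meets $A$ bounds a disk in $A$. For $F_i$ this is an
innermost disk argument. For $S_i$ it is the sweepout argument of
\cite{RS}: otherwise such circles yield compressing disks below $S_i$ at
the start of a sweepout, above it at the end, and disjointly on both
sides at some moment in between.

\smallskip
(D) \emph{Cancellation} \cite{AL,PRW}. A zero of index $0$ or $3$ of a
closed Morse form in a regular class can be cancelled against a zero of
index $1$ or $2$, respectively.

\smallskip
Call a transversely oriented surface $R\subset M$ \emph{admissible} if it
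meets each boundary torus in a non-empty family of coherently oriented
essential curves. Then $M|R$ is a sutured manifold.

\begin{lem}\label{level}
For a regular integral class $\xi$, $\MN(M,\xi)$ is the minimum of
$j(M|R)$ over admissible surfaces $R$ dual to $\xi$. Surgery on $R$ along
a disk does not increase $j(M|R)$. If $M$ is irreducible, then from $R$
one can construct an incompressible admissible surface $R'$, dual to
$\xi$, with $j(M|R')\le j(M|R)$.
\end{lem}

\begin{proof}
A Morse map can be cut along a regular level. Conversely, a Morse
function on $M|R$ can be glued up and simplified by (D). This proves the
first statement.

Let $D$ be a surgery disk, and let $C$ be the trace of the surgery, a
sutured manifold with one critical point. Then $M|R$ is obtained by
stacking $C$ and $W_1=(M|R)|D$, and the complement of the surgered
surface is obtained by stacking them in the other order. By (A),
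$j(M|R)=j(W_1)+1$, which proves the second statement.

If $M$ is irreducible, compress $R$ as far as possible and delete the
sphere components, innermost first. Each deletion removes a ball, with
$j=-1$, and attaches it elsewhere as a handle of index $0$ or $3$.
\end{proof}

\begin{cor}\label{split}
If $L$ is the split union of $L_1$ and $L_2$, then
$\MN(L)=\MN(L_1)+\MN(L_2)+2$.
\end{cor}

\begin{proof}
By Lemma~\ref{level} it suffices to consider surfaces that miss the
splitting sphere. Apply (A).
\end{proof}

A normal or almost normal surface $F\subset N$ cuts the tetrahedra into
\emph{cells}. All but a bounded number of them lie between parallel
normal disks. A regular neighborhood in $N|F$ of the exceptional cells is
the \emph{guts}. The rest of $N|F$ is an $I$--bundle, the
\emph{parallelity bundle} (the name is from \cite{La1}). The position in
$N$ of the exceptional cells is determined by the types of the pieces of
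$F$ that bound them and the order of their corners along the edges. So,
up to isotopy, the guts lie in one of finitely many computable positions,
however large $F$ is.

\section{Bundles in sutured manifolds}\label{bundles}

Let $X$ be irreducible, and let $F\subset\Bd X$ be a surface without
sphere components. A \emph{bundle} in $(X,F)$ is an $I$--bundle
$J\subset X$ over a compact \emph{base} surface, which meets $F$ exactly
in its horizontal boundary $\Bd_hJ$, and whose frontier consists of
vertical annuli. A frontier annulus is \emph{trivial} if its boundary
circles bound disks $\Delta,\Delta'\subset F$. A component of $J$ is
\emph{trivial} if some component of its horizontal boundary lies in a
disk in $F$. The next lemma is familiar; compare \cite{La1}.

\begin{lem}\label{trivial}
A trivial annulus $A$ cuts off a submanifold $Z(A)$ with
$Z(A)\cap\Bd X\subset\Delta\cup\Delta'$, and either
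\begin{enumerate}
\item[(a)] the disks are disjoint, and
$(Z(A),A)\cong(D^2\times I,\Bd D^2\times I)$, or
\item[(b)] the disks are nested, and $X-Z(A)$ is isotopic to $X$.
\end{enumerate}
If $A$ belongs to a non-trivial component of $J$, then \textup{(a)} holds
and that component lies outside $Z(A)$.
\end{lem}

\begin{proof}
If the disks are disjoint, $A\cup\Delta\cup\Delta'$ bounds a ball. If
$\Delta'\subset\Delta$, then the disk $A\cup\Delta'$, pushed slightly off
$\Delta'$, cobounds a ball with $\Delta$. Let $Z(A)$ be this ball minus a
collar of $\Delta'$. Removing the ball and restoring the collar both
change $X$ by isotopies. Finally, a component of $\Bd_hJ$ that is not
contained in a disk misses the interiors of $\Delta$ and $\Delta'$.
\end{proof}

Now let $W$ be sutured and $F=R_-\cup R_+$. A component of a bundle is
\emph{coherent} if its fibers run from $R_-$ to $R_+$, and \emph{folded}
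otherwise. Attaching a coherent product $\Sigma\times I$ to a sutured
manifold, along vertical annuli or rectangles, does not increase $j$:
extend a Morse function by the $I$--coordinate. This will be used without
comment. The reverse inequality needs the following count, a relative of
the one in \cite{SS}.

\begin{lem}\label{variation}
Let $W$ be essential, and let a thin sequence be in good position with
respect to a union $A$ of incompressible annuli. For a component $Y$ of
$W|A$, let $v(Y)$ be the total variation of the sequence
$\chi(F_0\cap Y),\chi(S_1\cap Y),\dots,\chi(F_m\cap Y)$. Then
$\sum_Yv(Y)=2j(W)$.
\end{lem}

\begin{proof}
Let $H$ be one of the compression bodies, let $Z$ be a component of
$H|A$, and put $Z_\pm=Z\cap\Bd_\pm H$. In view of \eqref{levels} it is
enough to show that $\chi(Z_+)\le\chi(Z_-)$.

The group $\pi_1H$ is infinite, and $H$ is a graph relative to $\Bd_-H$
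up to homotopy. So the $\ell^2$--homology of $(H,\Bd_-H)$ is concentrated
in degree $1$. The annuli of $A\cap H$ and their boundary circles are
$\pi_1$--injective, hence $\ell^2$--acyclic. By Mayer--Vietoris, the
homology of $(Z,Z_-)$ with the same coefficients is also concentrated in
degree $1$. Thus $\chi(Z)\le\chi(Z_-)$. Now use
$2\chi(Z)=\chi(\Bd Z)=\chi(Z_+)+\chi(Z_-)$.
\end{proof}

\begin{prop}\label{key}
Let $W$ be essential with $j(W)\le k$, and let $J\subset W$ be a bundle
with at most $b$ frontier annuli. Let $J_1$ be the union of those
coherent components that have closed base, or have base of genus greater
than $2k$, or contain a vertical annulus of $\Bd W$. Let $J_0$ be the
union of the other components. Then
\begin{enumerate}
\item $j(W-J_1)=j(W)$, and
\item $\beta(J_0)$ is bounded in terms of $b$ and $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $R_\pm$ are incompressible, each frontier annulus is trivial or
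incompressible. A trivial component of $J$ has planar horizontal
boundary, and there are at most $2b$ boundary circles in all, so the
trivial components contribute a bounded amount to $\beta(J_0)$. Discard
them. Add to each remaining component the balls $Z(A)$ cut off by its
trivial annuli. By Lemma~\ref{trivial} the result is again a bundle.
This changes $\beta(J_0)$ by a bounded amount, and changes $W-J_1$ by
deleting copies of $D^2\times I$. So we may assume that all frontier
annuli are incompressible.

(2) There are at most $b$ coherent components in $J_0$. Their bases have
genus at most $2k$ and at most $b$ boundary circles in all. A folded
component $Y$ has $v(Y)\ge2|\chi(Y)|$, as one sees by comparing
$F_0\cap Y$ with $F_m\cap Y$. By Lemma~\ref{variation} the folded
components satisfy $\sum|\chi(Y)|\le k$. At most $b$ of them have a
frontier. The others are components of $W$ that are not products, so
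there are at most $k$ of them.

(1) A component with closed base is a product component of $W$ and can be
ignored. In each other base of genus greater than $2k$, choose $2k+1$
disjoint once-punctured tori $T$. Put a thin sequence in good position
with respect to all the annuli $\Bd T\times I$. By Lemma~\ref{variation},
each of these bases contains a $T$ with $v(T\times I)=0$.

Consider the intersection of a level with this $T\times I$. It has Euler
characteristic $-1$, it has no disk, sphere or torus component, and it
projects to $T$ with degree one. A component of non-zero degree has
negative Euler characteristic. So the intersection consists of one
once-punctured torus of degree one, together with incompressible annuli.
The punctured torus is $\pi_1$--surjective, hence $\pi_1$--injective. By
\cite{Wa} it is isotopic to a horizontal copy of $T$, and the annuli are
parallel into $\Bd T\times I$. After an isotopy, and after shrinking $T$
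slightly, every level therefore meets $T\times I$ in a single horizontal
copy of $T$.

Cutting a compression body along an incompressible spanning annulus, or
along a product disk, leaves compression bodies, because a complete disk
system can be chosen to miss it. So the levels restrict to levels of the
manifold $W'$ obtained by removing the chosen products $T\times I$. All
their Euler characteristics change by the same amount, and
\eqref{levels} gives $j(W')\le j(W)$.

Now $W'$ is essential, and every component of $J_1\cap W'$ contains a
vertical annulus of $\Bd W'$. Choose arcs in the bases, ending on the
corresponding boundary circles, that cut the bases into disks and collars
of the frontier circles. Over these arcs lie product disks, which cut
$W'$ into a copy of $W-J_1$ and copies of $D^2\times I$. In good
position, each level of a thin sequence for $W'$ meets each product disk
in a single arc. As before, it follows that $j(W-J_1)\le j(W')$.
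\end{proof}

The last step is Goda's invariance under product disks \cite{Go1}. The
idea that the handle number should depend only on the guts is from
\cite{BM2}, where a version for product annuli is stated with no
hypothesis on genus. That version is not used here, and some hypothesis
is needed.

\begin{example}
Let $W$ be the exterior of a non-trivial $2$--bridge knot, with four
meridional vertical annuli. The bridge sphere shows that $j(W)\le2$. A
boundary-parallel annulus from $R_-$ to $R_+$ cuts $W$ into a solid torus
with four longitudinal vertical annuli and the knot exterior with two
meridional ones. Neither is a product, and each has even $j$. So removing
a coherent bundle over an annulus can raise $j$ from $2$ to at least $4$.
\end{example}

\section{Incompressible surfaces up to homeomorphism}\label{surfaces}

Let $P$ be irreducible and not a closed Seifert manifold. Suppose that
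some incompressible tori in $\Bd P$ are declared \emph{free} and the
other boundary components \emph{rigid}. Call $P$ \emph{simple} if every
incompressible torus, and every incompressible annulus with boundary in
the free tori, is parallel into the free tori. Fix a closed $1$--manifold
$\Gamma$ in the rigid boundary. Triangulate $P$ with one vertex on each
free torus, and so finely on the rigid boundary that $\Gamma$ is normal
and meets each triangle in at most one arc. A surface in $P$ is
\emph{essential} if it is incompressible, meets the rigid boundary in
$\Gamma$, and has no component parallel into the free tori.

\begin{lem}\label{weight}
Every essential surface in a simple $P$ is isotopic, keeping $\Gamma$
fixed, to a normal surface with the following property. The number of
disks in a component of the surface, and the number of cells in a
component of its parallelity bundle, are bounded in terms of $P$,
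$\Gamma$, and the Euler characteristic of that component.
\end{lem}

\begin{proof}
Take a normal representative $F$ of least weight. By the usual exchange
argument \cite{JR}, each component also has least weight. We use Haken's
summand theorem: in a simple manifold, a normal summand of a connected
essential surface of least weight has $\chi<0$ if it misses the rigid
boundary. (See \cite{JO} and \cite[Theorem~4.1.36,
Proposition~6.3.21]{Ma}; the boundary pattern is the $1$--skeleton of the
rigid boundary.)

Let $Z$ be a component of $F$, or a component of the horizontal boundary
of the parallelity bundle. Let $z$ be the vector that counts its normal
disks. A matching equation can fail for $z$ only at normal arcs next to
the guts, so $z$ satisfies the matching equations with bounded error. For
the same reason the linear Euler characteristic functional, evaluated on
$z$, differs from $\chi(Z)$ by a bounded amount. The number of disks of
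$Z$ that meet the rigid boundary is bounded.

Therefore $z=z_0+z_1+\dots+z_n$, where $z_0$ lies in a computable finite
set and $z_1,\dots,z_n$ are fundamental solutions that miss the rigid
boundary. Each of the latter is coordinatewise at most the vector of the
component of $F$ containing $Z$. So it is a summand of that component,
and $\chi(z_i)\le-1$. This bounds $n$ in terms of $\chi(Z)$.
\end{proof}

Let $N$ be connected and irreducible. Let $\Ts$ be its JSJ system, a
minimal family of disjoint incompressible tori cutting $N$ into Seifert
and atoroidal manifolds. Thicken each torus to a \emph{collar}
$T\times I$, and call the components of the rest \emph{pieces}. An
incompressible surface $F$ can be isotoped to meet each collar in
spanning annuli or in parallel tori, and so that no component of its
intersection with a piece is compressible or parallel into a collar.

Call a Seifert piece $P$ with boundary \emph{vertical} if, up to isotopy,
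$F\cap P$ is a union of fibers of some Seifert fibration of $P$.
Otherwise an essential $F\cap P$ can be made transverse to the fibers,
its components are mutually parallel and have $\chi<0$, and $P$ is
\emph{horizontal}. Since $\Ts$ is minimal, a collar that meets $F$ in
annuli has a non-vertical piece on at least one side.

\begin{lem}\label{seifert}
Let $P$ be a Seifert piece with boundary, or a collar. Given the boundary
curves of $F\cap P$ and a bound on $\beta(F\cap P)$, one can list the
possibilities for $F\cap P$ up to homeomorphisms that are isotopic to the
identity on $\Bd P$. The list is finite. For a collar, the homeomorphisms
can be taken to be the identity on $\Bd P$.
\end{lem}

\begin{proof}
In a collar, spanning annuli with given boundary are finite in number up
to Dehn twists. A vertical surface lies over a bounded number of disjoint
arcs and curves in the base orbifold. There are finitely many such
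systems up to homeomorphisms fixed near the boundary and the cone points,
and these homeomorphisms lift to $P$.

A horizontal surface has bounded degree $d$ over the base. It can be made
standard near the singular fibers and invariant under rotation of the
fibers through $2\pi/d$. Over the complement $B$ of disks about the cone
points, it is then a section of the quotient circle bundle. Homotopy
classes of sections with given boundary values form a torsor over
$H^1(B,\Bd B;\Z^w)$, the coefficients being twisted by orientation.
Fiberwise rotations that are trivial over $\Bd B$ change a section by $d$
times an arbitrary class. So there are finitely many orbits, and they can
be listed.
\end{proof}

\begin{prop}\label{finite}
Let $N$ be irreducible with no closed component. Given
$\Gamma\subset\Bd N$ and $k$, the incompressible surfaces $F\subset N$,
one-sided or two-sided, with $\Bd F=\Gamma$ and $\beta(F)\le k$ form a
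bounded family.
\end{prop}

\begin{proof}
\emph{Two-sided surfaces.} Assume $N$ connected. Add to $\Ts$ a parallel
copy of each incompressible boundary torus (only one if $N=T^2\times I$).
Declare $\Bd N$ rigid and the boundaries of the collars free. An
atoroidal piece with an essential annulus between free tori is Seifert.
So every piece is now simple, or is Seifert and disjoint from $\Bd N$.

The Euler characteristics of the parts of $F$ in the pieces add up to
$\chi(F)$, and in a non-vertical piece every part with $\chi\ge0$ meets
$\Gamma$. So $\beta(F\cap P)$ is bounded for non-vertical $P$. Hence the
number of annuli in each collar is bounded, and so is $\beta(F\cap P)$
for vertical $P$. By Lemma~\ref{weight}, $F$ meets each simple piece in
one of finitely many computable isotopy classes.

The slope of the annuli in a collar lies in a computable finite set. This
is clear if an adjacent piece is simple or vertical. If both are
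horizontal, the slope has bounded intersection number with each of two
distinct fiber slopes. Now apply Lemma~\ref{seifert}, first to the
Seifert pieces and then to the collars.

\emph{The general case.} Make $F$ normal, keeping $\Gamma$ fixed, in a
triangulation whose boundary edges each meet $\Gamma$ at most once. Put
$X=N|F$. Let $p\colon\widetilde F\to F$ be the double cover with
$\widetilde F\subset\Bd X$, and write $X=G\cup J$, the union of the guts
and the parallelity bundle. Let $Y$ be a regular neighborhood of
$p(G\cap\widetilde F)$ in $F$. Call a component of $Y$ an \emph{island}
if it lies in a disk in the interior of $F$, and let $Y_0$ be the union
of the other components. Then $F'=F-Y_0$ is $\pi_1$--injective in $F$,
and the islands lie in disjoint disks in $F'$.

Obtain $G^-$ from $G$ by removing a collar of each component of
$G\cap\widetilde F$ that lies over an island. Let $N'$ be the exterior of
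$G^-\cup Y_0$ in $N$, and let $F''\cong p^{-1}(F')$ be the frontier of a
regular neighborhood of $F'$ in $N'$. There are finitely many computable
possibilities for $N'$ and $\Bd F''$.

I claim that $F''$ is incompressible in $N'$. If not, some simple closed
curve $\gamma\subset p^{-1}(F-Y)$ is essential in $\widetilde F$ and
null-homotopic in $X-G^-$. Cap with a disk each boundary circle of the
base of $J$ whose annulus is null-homotopic in $X$. The manifold $X-G^-$
is the union of $J$ and the removed collars, and these collars meet $J$
only in such annuli. Collapsing them to a point shows that $\gamma$
projects to a null-homotopic curve in the capped base. So $\gamma$ bounds
a disk in the correspondingly capped surface $\Bd_hJ$. Thus $\gamma$ cuts
off a planar surface $Q\subset\Bd_hJ$ in which every loop is
null-homotopic in $X$.

The component of $Q-p^{-1}(Y)$ next to $\gamma$ is planar. Since $\gamma$
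is essential in $\widetilde F$, so is one of its other boundary circles
$\gamma'$. Now $p$ maps $\gamma'$ homeomorphically onto a component of
$\Bd Y$, because a two-sided curve in $F$ lifts to $\widetilde F$. By
Dehn's lemma $\gamma'$ bounds a disk in $X$. This disk compresses $F$,
and the contradiction proves the claim.

If $N'$ is reducible, it has a reducing sphere that misses $F''$ and
$F$. This sphere bounds a ball in $N$ that misses $F$. Add the ball to
$N'$, which amounts to forgetting some components of $G^-$; the surface
$F''$ stays incompressible. So we may assume $N'$ irreducible, and the
two-sided case lists the possibilities for $F''$. Finally, $F'$ is the
zero section of an $I$--bundle cut off by $F''$, and a zero section is
determined up to isotopy by the total space and its vertical boundary
\cite{Wa}. This lists the possibilities for $F=F'\cup Y_0$.
\end{proof}

\section{Morse functions on a sutured manifold}\label{onesurface}

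\begin{prop}\label{heegaard}
Let $N$ be connected and irreducible, with non-empty incompressible
boundary. The closed strongly irreducible Heegaard surfaces of $N$ of
genus at most $g$, for all partitions of $\Bd N$, form a bounded family.
\end{prop}

\begin{proof}
By the theorem of Rubinstein and Stocking, in the form
\cite[Theorem~1.1]{BDS}, such a surface $S$ is isotopic to an almost
normal surface. We may fix the position of the guts on both sides of $S$.
Call a compression body of the splitting \emph{flared} if some boundary
circle of a frontier annulus of its parallelity bundle bounds a
compressing disk in it.

Suppose first that both sides are flared, at circles $c_-$ and $c_+$. By
strong irreducibility $c_-\cup c_+$ is connected, so its complement in
$S$ is $\pi_1$--injective in $S$. Let $N'$ be the exterior of
$c_-\cup c_+$ in $N$. A compressing disk for $S\cap N'$ would compress
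$S$ and miss both circles, which is impossible. So $S\cap N'$ is
incompressible. A reducing sphere of $N'$ could then be chosen to miss
$S$; so $N'$ is irreducible. Apply Proposition~\ref{finite}.

Suppose now that one side $H=G\cup J$ is not flared, where $G$ is its
guts and $J$ its parallelity bundle. Then every frontier annulus of $J$
is trivial or incompressible in $H$. Since $S$ is not a sphere, it is not
covered by disks with disjoint boundaries. It follows that the
submanifolds $Z(A)$ of Lemma~\ref{trivial} are pairwise nested or
disjoint, and that every trivial component of $J$ lies in one of them.
Consider the maximal $Z(A)$. Regard each one of type (a) as a bundle over
a disk. Each one of type (b) is attached to $G$, by Lemma~\ref{trivial};
delete it, which changes $H$ by an isotopy.

We have obtained a \emph{presentation} of $H$, in the following sense.
There are a union $G'$ of components of $G$, a possibly one-sided surface
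$\Sigma\subset N-G'$ bounded by cores of frontier annuli of $G'$, and
some \emph{marked} disks in $\Sigma$ (so far, none). If $\Sigma^\circ$ is
$\Sigma$ minus the marked disks, then $H$ is isotopic to a regular
neighborhood of $G'\cup\Sigma^\circ$, and each component of
$\Sigma^\circ$ is $\pi_1$--injective in $H$.

Suppose $\Sigma$ has a compressing disk $E$ in $N-G'$. We may take
$\Bd E\subset\Sigma^\circ$. The annulus $A\subset H$ over $\Bd E$ is
incompressible, and $E$ gives a compressing disk for the other side of
$S$ whose boundary is a component of $\Bd A$. An incompressible annulus
in a compression body, with boundary in the positive boundary, is
boundary-compressible. If $A$ were not boundary-parallel,
boundary-compressing it would give a compressing disk of $H$ disjoint
from $A$, contrary to strong irreducibility. So $A$ cuts off a solid
torus $U$ through which it is parallel into $S$.

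If $U$ contained no component of $G'$, then $\Sigma^\circ\cap U$ would be
an annulus ending on a marked disk, and $\Bd E$ would bound a disk in
$\Sigma$. So $U$ contains a component of $G'$. Delete the part of the
presentation that lies in $U$, with the marked disks attached to it, and
adjoin $E$ as a new marked disk. This is a presentation in which $G'$ has
fewer components.

After a bounded number of steps $\Sigma$ has no compressing disk, and
both $\beta(\Sigma)$ and the number of marked disks are bounded. No
component of $\Sigma$ is a sphere, since $H$ is connected and does not
lie in a ball. A reducing sphere of $N-G'$ could be chosen to miss
$\Sigma$, and then it would bound a ball in the other compression body;
so $N-G'$ is irreducible. Proposition~\ref{finite} now lists the
possibilities for $\Sigma$. Together with $G'$ and the number of marked
disks on each component, $\Sigma$ determines $H$.
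\end{proof}

\begin{prop}\label{computej}
There is an algorithm that computes $j(W)$ for every essential sutured
manifold $W$.
\end{prop}

\begin{proof}
Any Morse function gives an upper bound $k$ for $j(W)$. Attach
$\Sigma\times I$ to each vertical annulus, where $\Sigma$ has genus
$2k+1$ and one boundary circle. The result is essential, and by
Proposition~\ref{key}(1) it has the same $j$. So we may assume that
$R_\pm$ are closed.

In a thin sequence, $m\le k$, and the Euler characteristics of the levels
are bounded by \eqref{levels}. The negative boundary of a connected
compression body $H$ has at most $1+\frac12(\chi(\Bd_-H)-\chi(\Bd_+H))$
components, so the numbers of components of the levels are bounded too.
Proposition~\ref{finite} lists the possibilities for
$F_1\cup\dots\cup F_{m-1}$. Proposition~\ref{heegaard}, applied to the
complementary components, then lists those for the $S_i$. Keep the
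sequences that do cut $W$ into compression bodies in the required order.
The least right-hand side of \eqref{levels} among them is $2j(W)$.
\end{proof}

\begin{hist}
Finiteness of incompressible surfaces of bounded genus, up to
homeomorphism, goes back to Haken. Johannson \cite{Jo} proved that the
Heegaard surfaces of given genus in a Haken manifold are finite in number
up to twisting along tori, and constructible. For atoroidal manifolds
there are also the algorithms of Lackenby \cite{La2} and Li \cite{Li}. So
Propositions~\ref{finite} and \ref{heegaard} are in substance known.
Proofs are included because the application needs essential tori and
annuli together with a prescribed partition of the boundary.
\end{hist}

\section{Morse maps from branched surfaces}\label{carriers}

Let $M$ be as in Theorem~\ref{fan}, with JSJ system $\Ts$. For branched
surfaces see \cite{FO}. They are used here much as Oertel \cite{Oe} used
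them for the Thurston norm.

\begin{definition}
A \emph{carrier} is a fibered neighborhood $V$ of a transversely oriented
branched surface in $M$, meeting every boundary torus, such that $M-V$ is
a sutured manifold whose surfaces $R_\pm$ are the two sides of the
horizontal boundary of $V$. Let $C(V)\subset H^1(M;\R)$ be the set of
classes dual to strictly positive real solutions of the branch equations.
\end{definition}

The set $C(V)$ is empty or a relatively open rational polyhedral cone,
and it is computable. If $V$ carries $R$ with positive weights, then $R$
is admissible, and $M|R$ is obtained from $M-V$ by attaching coherent
products. So $j(M|R)\le j(M-V)$.

\begin{lem}\label{upper}
If $\xi\in C(V)$ is regular, then $\MN(M,\xi)\le j(M-V)$.
\end{lem}

\begin{proof}
Write a positive solution dual to $\xi$ as $a_0w_0+\dots+a_nw_n$. Here
the $a_i$ are positive reals, the $w_i$ are non-negative integral
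solutions, and $w_0$ is strictly positive. An optimal Morse function on
$M-V$ extends to a map $f\colon M\to S^1$, dual to $w_0$, that has
positive derivative along the fibers of $V$. For $i\ge1$, let $\omega_i$
be a closed form dual to the surface $w_i$, supported near it, and
non-negative on the fibers. The zeros of
$a_0\,df+\sum_{i\ge1}a_i\omega_i$ are exactly the critical points of $f$.
Apply (D).
\end{proof}

\begin{lem}\label{uniform}
One can compute $k$ such that $\MN(M,\xi)\le k$ for all regular integral
$\xi$.
\end{lem}

\begin{proof}
(Compare \cite{BM1,CEP}.) Triangulate $M$ with one vertex on each
boundary torus. An integral cocycle representing $\xi$ gives a map to
$\R/\Z$ that is affine on simplices and sends the vertices to $0$. The
preimage of $\frac12$ is an admissible normal surface that crosses each
edge in one direction only. Its parallelity bundle is therefore coherent,
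and the surface has positive weights in a carrier with at most one sheet
for each type of normal disk. There are finitely many such carriers $V$.
Choose a Morse function on each $M-V$ and apply Lemma~\ref{upper}.
\end{proof}

\begin{prop}\label{main}
One can compute a finite set $\mathcal V$ of carriers such that every
regular integral class $\xi$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $M$ is a Seifert manifold and $\xi$ is non-zero on the center
of $\pi_1M$.
\item[(b)] $\xi$ is non-zero on some $T\in\Ts$, and if $T$ cuts $M$ into
$M_1$ and $M_2$, then
$\MN(M_1,\xi|M_1)+\MN(M_2,\xi|M_2)\le\MN(M,\xi)$.
\item[(c)] $\xi\in C(V)$ and $j(M-V)\le\MN(M,\xi)$ for some
$V\in\mathcal V$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{level} and \ref{uniform} there is an incompressible
admissible surface $R$ dual to $\xi$ such that $W=M|R$ satisfies
$j(W)=\MN(M,\xi)\le k$. The manifold $W$ is essential. All bounds below
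depend only on $M$.

If $M$ is Seifert and $\xi$ is fibered, then (a) holds: the fiber is not
a torus, since tori separate, so the monodromy is periodic. If $M$ is a
closed Seifert manifold, then $R$ is not a union of tori, so it is
horizontal and $\xi$ is fibered. Every regular class on $T^2\times I$ is
fibered. Assume from now on that (a) fails; so none of these cases occurs.

\emph{Step 1: the bundle.} Use collars of the tori of $\Ts$ and also of
the components of $\Bd M$, and declare all boundary tori of the pieces
free. Put $R$ in the position described in Section~\ref{surfaces}, and
make it normal in the simple pieces as in Lemma~\ref{weight}. If a collar
meets $R$ in annuli, call its complementary regions \emph{gaps}. Let
$J\subset W$ be the union of
\begin{itemize}
\item the parallelity bundles in the simple pieces,
\item all the complementary regions in the horizontal pieces,
\item the regions between parallel annuli or tori in the vertical pieces,
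\item the gaps, and the regions between parallel tori in the collars.
\end{itemize}
The $I$--fibrations extend across the gaps, so $J$ is a bundle. What is
left of $W$ consists of the guts in the simple pieces, at most two
regions in each collar, and some regions in the vertical pieces. An Euler
characteristic count in the base orbifold bounds the number of the last
regions and of their sides. So $J$ has a bounded number of frontier
annuli.

Write $J=J_0\cup J_1$ as in Proposition~\ref{key}. Then
$j(W-J_1)=\MN(M,\xi)$, the number $\beta(J_0)$ is bounded, and the gaps
along $\Bd M$ lie in $J_1$.

The boundaries of the collars cut $J_0$ along annuli and a bounded number
of rectangles. A bounded number of the resulting parts touch the guts of
a simple piece. All the other parts have $\chi\le0$, and those in
non-vertical pieces have $\chi<0$. Hence in each non-vertical piece,
$J_0$ has a bounded number of components, each of bounded Euler
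characteristic. By Lemma~\ref{weight}, $J_0$ contains a bounded number of
cells in each simple piece.

\emph{Step 2: tori along which the problem splits.} Suppose that the
collar of some $T\in\Ts$ meets $R$ in annuli, and that all its gaps lie
in $J_1$. Then the curves of $R\cap T$ are coherently oriented. So $\xi$
is non-zero on $T$, and each $R\cap M_i$ is admissible in $M_i$. The
manifold $M_i|(R\cap M_i)$ is obtained from $(W-J_1)\cap M_i$ by
attaching coherent products. Since $W-J_1$ misses $T$, Lemma~\ref{level}
gives (b).

So assume that, in each collar of $\Ts$ that meets $R$ in annuli, some
gap lies in $J_0$. Then no horizontal piece has all its regions in $J_1$.
Otherwise all gaps next to that piece would lie in $J_1$, so it would be
the only piece, $W$ would be a product, and (a) would hold. It follows
that every component of $R$ in a horizontal piece has bounded Euler
characteristic. It also follows that no horizontal piece is next to
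$\Bd M$, since each of its regions meets each of its boundary tori.

\emph{Step 3: slopes and marked gaps.} Consider a collar of $\Ts$ that
meets $R$ in annuli. Their slope lies in a computable finite set. Indeed,
if an adjacent piece is simple, then a gap in $J_0$ meets that piece only
in cells of the guts and of $J_0$, so the curves bounding that gap have
bounded normal length. The boundary torus has one vertex, so all the
parallel curves have the same length. If an adjacent piece is vertical,
the slope is a fiber slope. If both are horizontal, the slope has bounded
intersection number with two distinct fiber slopes.

\emph{Mark} a gap of this collar if it lies in $J_0$ or meets the
frontier of $J$. A bounded number of gaps meet the frontier. Every other
marked gap continues into $J_0$ in an adjacent non-vertical piece. By
Step~1, the number of marked gaps is bounded.

\emph{Step 4: the carrier.} Remove from $J_1$ the marked gaps that it
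contains, and thin neighborhoods of the marked gaps in the adjacent
simple pieces. Let $V$ be the union of what remains with a product
neighborhood of $R$. Discard the collars of $\Bd M$, and identify the
rest with $M$. The set $V$ is assembled from boxes, each a surface times
an interval, as follows.
\begin{itemize}
\item In a simple piece, all but a bounded number of cells lie in $V$. So
there $V$ consists of a bounded number of stacks of coherently oriented
normal disks, notched along the marked gaps. It has one of finitely many
computable forms.
\item In a Seifert piece, $V$ is a regular neighborhood of a surface with
one component for each stack of parallel components of $R$ joined by
regions of $J_1$. The number of stacks is bounded. In a horizontal piece
this follows from Step~1. In a vertical piece it follows because each
region of $J_0$ has closed base or adjoins a marked gap. Each component
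has bounded $\beta$, and its boundary slopes lie in a computable finite
set.
\item In a collar, $V$ consists of a bounded number of thickened tori, or
of one thickened spanning annulus between each two consecutive marked
gaps. The ends of these lie in boxes of the adjacent pieces.
\end{itemize}
Since $J_1$ is coherent, $V$ is a carrier, and it carries $R$ with
positive weights. The manifold $M-V$ is obtained from $W-J_1$ by
attaching coherent products, so $j(M-V)\le\MN(M,\xi)$.

Apply Lemma~\ref{seifert} to the Seifert pieces and then to the collars.
We obtain a computable finite set $\mathcal V$ of carriers, independent
of $\xi$, and a homeomorphism $\varphi$ of $M$ that takes the boxes of
$V$ to those of a member of $\mathcal V$. This member carries
$\varphi(R)$ with positive weights. The homeomorphism is isotopic to the
identity on each simple piece and on each boundary torus of a piece.

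It remains to check that $\varphi(R)$ is dual to $\xi$. Since
incompressible tori separate, the dual graph of $\Ts$ is a tree. For the
same reason the base of a Seifert piece has no non-separating two-sided
curve, so it is planar or a punctured projective plane. The rational
first homology of such a piece is generated by its boundary. Hence
$\varphi$ acts trivially on $H^1(M;\R)$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fan}]
We use induction on the number of tori in $\Ts$. The two sides $M_1$,
$M_2$ of such a torus satisfy the hypotheses of the theorem and have
fewer JSJ tori. For a regular class $\xi\in H^1(M;\R)$, let $\mu(\xi)$ be
the infimum of the following numbers:
\begin{itemize}
\item $0$, if $M$ is Seifert and $\xi$ is non-zero on the center of
$\pi_1M$;
\item $\MN(M_1,\xi|M_1)+\MN(M_2,\xi|M_2)$, for each $T\in\Ts$ on which
$\xi$ is non-zero;
\item $j(M-V)$, for each $V\in\mathcal V$ with $\xi\in C(V)$.
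\end{itemize}
Each is an upper bound for $\MN(M,\xi)$. In the first case, average a
closed form over a circle action on whose orbits $\xi$ is non-zero. In
the second, glue minimal forms along $T$; this is possible because
cohomologous non-singular closed forms on a torus are isotopic. The third
case is Lemma~\ref{upper}. By Proposition~\ref{main},
$\MN(M,\xi)=\mu(\xi)$ for integral $\xi$, and so by scaling for rational
$\xi$.

By induction, we can compute a finite arrangement of rational hyperplanes
on each of whose cones all the following are constant: regularity, each
of the three kinds of condition above, and each of the corresponding
numbers. Then $\mu$ is constant on each cone of regular classes. If $\xi$
lies in such a cone, choose a nearby rational class $\eta$ in the same
cone. A small perturbation of a Morse form has the same number of zeros,
so
\[
\mu(\xi)=\mu(\eta)=\MN(M,\eta)\le\MN(M,\xi)\le\mu(\xi).
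\]
Thus $\MN(M,\cdot)$ is constant on the cone.

To compute the value, take a rational class $\xi$ in the cone. The
numbers of the second kind are known by induction. For each
$V\in\mathcal V$ with $\xi\in C(V)$, linear programming yields a surface
carried by $V$ with positive weights and dual to a positive multiple of
$\xi$. Make it into an incompressible surface $R_V$ by Lemma~\ref{level}.
Then
\[
\MN(M,\xi)\le j(M|R_V)\le j(M-V).
\]
So $\mu(\xi)$ is unchanged if each $j(M-V)$ is replaced by $j(M|R_V)$,
and this number is computable by Proposition~\ref{computej}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{links}]
Decompose $L$ into non-split links by Haken's algorithm. By
Corollary~\ref{split} it suffices to treat each of them. The unknot has
$\MN=0$. The exterior of any other non-split link is irreducible with
incompressible boundary, and every torus in it separates. Apply
Theorem~\ref{fan}.
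\end{proof}

The hypothesis that tori separate ensures that the homeomorphisms of
Lemma~\ref{seifert} preserve cohomology classes. I do not know whether
Theorem~\ref{fan} holds without it.

\end{document}
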